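\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\asd}{\mathrm{asd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
A short proof is given for the conformally compact and the complete solutions
of the Strominger system with non-constant dilaton found by Fern\'andez, Ivanov,
Ugarte and Vassilev. The first Pontrjagin form of the $(-)$-connection is
obtained from its torsion, using that left and right quaternionic
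multiplications commute. The instanton in the original solution with positive
$\alpha'$ turns out to be flat, and non-flat replacements are supplied.
\end{abstract}

\title[Heterotic solutions with non-constant dilaton via quaternions]
{Non-K\"ahler heterotic solutions with non-constant dilaton:\\
a quaternionic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to derive the two families of solutions to the
Strominger system in \cite{FIUVas} without computing the curvature of the
six-dimensional background.

Strominger \cite{Str} showed that a supersymmetric heterotic background with
flux lives on a conformally balanced complex threefold carrying an instanton.
The anomaly cancellation ties these data to the first Pontrjagin form of a
connection on the tangent bundle. The torus bundles of Goldstein and Prokushkin
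\cite{GP} satisfy the supersymmetry equations for every conformal factor on the
base, so that only the anomaly cancellation is left. Fu and Yau \cite{FY} solved
it over K3 surfaces for the Chern connection. The $(-)$-connection, which is the
one singled out by supersymmetry \cite{Hull,Berg}, was treated perturbatively in
\cite{BSethi,BBCG}.

Fern\'andez, Ivanov, Ugarte and Vassilev \cite{FIUVas} found exact solutions for
the $(-)$-connection over a flat base. They list its fifteen curvature forms and
extract the Pontrjagin form by a long calculation, and they follow the same route
in dimension seven \cite{FIUVas2}. The closest predecessor of our argument is
the work of Becker, Bertinato, Chung and Guo \cite[Section 4.2]{BBCG}. Over a K3
base, they split off the mixed components of the connection by the Chern--Simons
formula. A second transgression and a further computation, which they call
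tedious and omit, then give the Pontrjagin form.

We borrow their first step and remove the other two. In quaternionic notation
the horizontal block of the connection is a \emph{left} multiplication, while
the mixed components are \emph{right} multiples of the coframe $\theta$. Hence
the transgression form is a multiple of $\sum\theta^i\wedge D\theta^i$, which is
three times the horizontal torsion and is therefore already known. This is the
3-form of Nieh and Yan \cite{NY}; its appearance as a transgression between
$SO(4)$ and $SO(5)$ connections can be found in \cite{CZ}. The horizontal block
is then needed for only two dilatons. For one of them its curvature takes a
line, and for the other it is flat.

The group $H_5$, which depends on $s,t\in\R^*$, the Hermitian structure
$(\bar g,J)$ attached to a function $f$, and the connections $A_\lambda$,
$\lambda\in\R^3$, are those of \cite{FIUVas}. They are recalled in
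Section~\ref{s:anom}. Put
\begin{equation}\label{const}
\kappa^2=1+\frac1{2s^2},\qquad \mu=\frac{(1+\kappa^2)|\lambda|^2}{4\kappa^2}.
\end{equation}

\begin{thrm}\label{t:1}
Let $\alpha'=-\alpha^2<0$ and choose $\lambda$ with $\alpha^2\mu=1$. Let
$\mathcal P$ be the Weierstrass function with
$\mathcal P'^2=4\mathcal P(\mathcal P^2-a^2)$, $a=\sqrt{3t^2\kappa^2/\alpha^2}$,
and let $e^{2f}=\alpha^2\mathcal P(x^1)$. Then $f$ is invariant under a lattice
$\Gamma\subset H_5$. Away from the poles of $\mathcal P$, the background
$(\Gamma\backslash H_5,\bar g,J,\nabla^-,A_\lambda)$ is a complete Hermitian
solution of the Strominger system with non-constant dilaton $f$, non-zero flux
and non-flat instanton. It is a $\mathbb T^2$-bundle over a conformally compact,
asymptotically hyperbolic 4-manifold, and it satisfies the equations of motion
\eqref{mot} to first order in $\alpha'$.
\end{thrm}

\begin{thrm}\label{t:2}
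Let $\alpha'>0$, $b\in\R^4$, $\lambda\in\R^3$ and
\begin{equation}\label{fund}
e^{2f}=\frac{c}{|x-b|^2},\qquad c=\frac{3\alpha'}{1+\alpha'\mu}.
\end{equation}
Away from the fibre over $b$, the background
$(H_5,\bar g,J,\nabla^-,A_\lambda)$ is a complete, non-compact, simply connected
Hermitian solution of the Strominger system with non-constant dilaton $f$ and
non-zero flux. It satisfies \eqref{mot} to first order in $\alpha'$. The
instanton is non-flat when $\lambda\ne0$. When $\lambda=0$, so that $c=3\alpha'$,
it may be replaced by the connection $A_{0,d}$ of \cite{FIUVas}.
\end{thrm}

Theorem~\ref{t:1} is \cite[Theorem 1.1]{FIUVas}. The case $\lambda=0$ of
Theorem~\ref{t:2} is \cite[Theorem 1.2]{FIUVas}, except for the claim made there
that $A_{0,d}$ is non-flat. That claim is false, and with $c=3\alpha'$ no non-flat
metric instanton can be used (Remark~\ref{r:flat}). The case $\lambda\neq0$
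restores it, for every $c\in(0,3\alpha')$. No result of \cite{FIUVas} is used
below.

\textbf{Conventions.} In an orthonormal frame $E_k$ with dual coframe $\theta^k$,
a metric connection has matrix $\omega$ given by $\nabla E_l=\omega^k_lE_k$,
torsion forms $\Theta^k=d\theta^k+\omega^k_l\wedge\theta^l$ and curvature
$\Omega=d\omega+\omega\wedge\omega$. We abbreviate
\[
P(\nabla)=8\pi^2p_1(\nabla)=\sum_{k<l}\Omega^k_l\wedge\Omega^k_l
=-\tfrac12\tr(\Omega\wedge\Omega).
\]
The same scalar product $\sum_{k<l}$ on skew matrices is used in the equations
of motion. The symbols $*$, $\triangle=\sum\partial_i^2$ and $\vol=dx^{1234}$
always refer to Euclidean $\R^4$.

\section{Background from heterotic string theory}

The fields are a metric $g$, a 3-form $H$, a dilaton $\phi$ and a metric
connection $A$ with curvature $F^A$. Let $\nabla^\pm=\nabla^g\pm\frac12H$ be the
metric connections with torsion $\pm H$, and write $\Omega$ for the curvature
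matrix of $\nabla^-$. The \emph{Strominger system} asks for a non-zero spinor
$\epsilon$ with
\begin{equation}\label{sup}
\nabla^+\epsilon=0,\qquad(2d\phi-H)\cdot\epsilon=0,\qquad F^A\cdot\epsilon=0,
\end{equation}
and for the anomaly cancellation
\begin{equation}\label{ac}
dH=\frac{\alpha'}4\big(P(\nabla^-)-P(A)\big).
\end{equation}
The equations of motion are
\begin{equation}\label{mot}
\begin{gathered}
\mathcal E(X,Y):=\mathcal E_0(X,Y)-\frac{\alpha'}4\Big[\langle i_XF^A,i_YF^A\rangle
-\langle i_X\Omega,i_Y\Omega\rangle\Big]=0,\\
\delta(e^{-2\phi}H)=0,\qquad\delta^{\nabla^+}(e^{-2\phi}F^A)=0,
\end{gathered}
\end{equation}
where $(\mathcal E_0)_{kl}=Ric^g_{kl}-\frac14H_{kmn}H_{lmn}
+2\nabla^g_k\nabla^g_l\phi$.

\subsection{The geometric form of the equations}\label{ss:geo}

We rely on two general facts, neither of which involves the anomaly
cancellation. Let $(g,J,\Psi)$ be an $SU(3)$-structure on a 6-manifold, with
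K\"ahler form $F=g(\cdot,J\cdot)$ and complex volume form $\Psi$. Assume that
\begin{equation}\label{bal}
d(e^{-2\phi}\Psi)=0,\qquad d(e^{-2\phi}F\wedge F)=0,\qquad
H=-dF(J\cdot,J\cdot,J\cdot).
\end{equation}

(I) The structure $J$ is integrable, $\nabla^+$ has holonomy in $SU(3)$, and the
first two equations in \eqref{sup} hold. The third one holds when $A$ is an
\emph{instanton}, that is, when the entries of $F^A$ are $J$-invariant 2-forms
orthogonal to $F$ \cite{Str,GMW}.

(II) If $A$ is an instanton, the last two equations in \eqref{mot} hold
\cite{GPap,FIUV}. Moreover, by \cite[Proposition 3.1]{IP} and
\cite[Section 2.2]{FIUV},
\begin{gather}
\mathcal E_0(X,Y)=\tfrac14\textstyle\sum_kdH(X,JY,E_k,JE_k),\label{ric}\\
R^+(X,Y,Z,U)-R^-(Z,U,X,Y)=\tfrac12dH(X,Y,Z,U).\label{pair}
\end{gather}

As in \cite{FIUVas}, a solution of \eqref{mot} \emph{to first order in $\alpha'$}
is understood in the sense of the formal expansion: once \eqref{ac} is
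substituted, $\mathcal E$ carries an explicit factor $\alpha'^2$. This is known to
follow from \eqref{sup} and \eqref{ac} in general \cite{Iv,MS}, and
Lemma~\ref{l:mot} verifies it in our setting. It is not a uniform estimate on
$\mathcal E$; see \cite{MMS} for a discussion of the expansion. The system
\eqref{sup}, \eqref{ac} itself will be solved exactly.

\section{The anomaly cancellation in quaternionic form}\label{s:anom}

\subsection{The group $H_5$ and the flux}\label{ss:group}

Identify $\R^4$ with $\HH$ by $x=x^1+x^2\mathbf i+x^3\mathbf j+x^4\mathbf k$, and
denote left and right multiplication by $L_q$ and $R_q$. For imaginary $q$ both
are skew, with $\sum_{k<l}$ of the squared entries equal to $2|q|^2$. Throughout,
$i\in\{1,2,3,4\}$ and $r\in\{5,6\}$. Set
\[
q_5=\frac ts\,\mathbf j,\qquad q_6=-2t\,\mathbf i-\frac ts\,\mathbf k,\qquad
G_r(X,Y)=\langle Xq_r,Y\rangle,\qquad Q=|q_5|^2+|q_6|^2=4t^2\kappa^2 .
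\]
Explicitly, $G_5=\frac ts(dx^{13}+dx^{24})$ and
$G_6=-2t(dx^{12}-dx^{34})-\frac ts(dx^{14}-dx^{23})$. These forms are
anti-self-dual, and $G_r\wedge G_r=-2|q_r|^2\vol$. The group $H_5$ is
$\HH\times\R^2$ with the product
\[
(x,y^r)(\tilde x,\tilde y^r)=\big(x+\tilde x,\ y^r+\tilde y^r-\tfrac12G_r(x,\tilde x)\big).
\]
The forms $dx^i$ and $e^r=dy^r+\frac12G_r(x,dx)$ are left-invariant, and
$de^r=G_r$.

Let $f$ be a smooth function on an open set $U\subset\HH$, and put $h=e^{2f}$.
On $U\times\R^2$ we use the coframe formed by the four components $\theta^i$ of
$\theta=e^fdx$ and by $\theta^r=e^r$. With $\omega_1=dx^{12}+dx^{34}$, it defines
the $SU(3)$-structure
\begin{gather*}
\bar g=h|dx|^2+(e^5)^2+(e^6)^2,\qquad F=h\,\omega_1+e^{56},\\
\Psi=(\theta^1-\sqrt{-1}\,\theta^2)\wedge(\theta^3-\sqrt{-1}\,\theta^4)
\wedge(e^5-\sqrt{-1}\,e^6)
\end{gather*}
of \cite{GP}. A form is \emph{horizontal} if it involves only the $dx^i$. A
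horizontal 2-form is $J$-invariant and orthogonal to $F$ exactly when it is
anti-self-dual.

Both $h^{-1}\Psi$ and $h^{-1}F\wedge F-2h\,\vol$ are products of a constant
self-dual 2-form with a constant-coefficient form in $e^5,e^6$. They are closed,
because self-dual forms have zero product with $G_r$. Next,
$dF=dh\wedge\omega_1+G_5\wedge e^6-G_6\wedge e^5$, while $e^5\circ J=e^6$,
$e^6\circ J=-e^5$ and $(dh\circ J)\wedge\omega_1=*dh$. Thus \eqref{bal} holds with
$\phi=f$ and
\begin{equation}\label{H}
H=-*dh+\sum_rG_r\wedge e^r,\qquad dH=-(\triangle h+2Q)\,\vol .
\end{equation}
The flux never vanishes, since $i_{E_6}H=G_6$.

If $h|dx|^2$ is complete on $U$, then so is $\bar g$. Indeed, a path of finite
length then projects into a compact set $K\subset U$, and on $K\times\R^2$ the
metric $\bar g$ is uniformly equivalent to the Euclidean one.

Finally, regard $\lambda$ as an imaginary quaternion and let $A_\lambda$ be the
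connection with matrix $(R_\lambda\oplus0)\,e^6$. Its curvature is
$(R_\lambda\oplus0)\,G_6$. Hence it is an instanton for every $f$, it is non-flat
when $\lambda\neq0$, and, since $|q_6|^2=2t^2(1+\kappa^2)$,
\begin{equation}\label{PA}
P(A_\lambda)=2|\lambda|^2G_6\wedge G_6=-8Q\mu\,\vol .
\end{equation}

\subsection{The $(-)$-connection and its first Pontrjagin form}

Let $p\in\HH$ be the Euclidean gradient of $f$. On the trivial bundle with
fibre $\HH$ consider the metric connection
\[
D=d+L_\gamma,\qquad\gamma=\im(dx\,\bar p)=dx\,\bar p-df .
\]
This is the 't~Hooft ansatz in quaternionic notation (cf.\ \cite{At}), which
also underlies the five-brane of \cite{CHS}. \emph{It commutes with right
multiplication by constants.} The next lemma rewrites connection forms known from
\cite{BBCG,FIUVas}.

\begin{lemma}\label{l:conn}
We have $(D\theta)^i=i_{E_i}{*dh}$. The matrix of $\nabla^-$ is
\[
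\omega^-=\begin{pmatrix}L_\gamma&B\\-B^{t}&0\end{pmatrix},
\quad\text{where $B$ has the columns}\quad B_r=h^{-1}\theta q_r .
\]
In particular, the curvature forms of $\nabla^-$ are horizontal.
\end{lemma}

\begin{proof}
For all quaternions $p,v,X,Y$,
\[
\langle v,X\bar pY-Y\bar pX\rangle=2\,\vol(p,v,X,Y).
\]
For $p=1$ this is the formula $XY-YX=2\im X\times\im Y$. The general case
follows by scaling $p$ and multiplying all four quaternions on the left by a unit
one. Since $D\theta=e^f(df+\gamma)\wedge dx=e^f\,dx\,\bar p\wedge dx$, we get
$(D\theta)^i=2e^f\,i_{\partial_i}{*df}=i_{E_i}{*dh}$.

The matrix $\omega^-$ is skew, and a metric connection is determined by its
torsion. So it suffices to check that $\Theta^k=-i_{E_k}H$. We have
$B_r^i=e^{-f}\langle dx\,q_r,\partial_i\rangle=-i_{E_i}G_r$, whence by \eqref{H}
\begin{align*}
\Theta^i&=(D\theta)^i+\textstyle\sum_rB^i_r\wedge e^r
=i_{E_i}\big({*dh}-\sum_rG_r\wedge e^r\big)=-i_{E_i}H,\\
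\Theta^r&=G_r-\textstyle\sum_iB^i_r\wedge\theta^i=G_r-2G_r=-i_{E_r}H.
\end{align*}
The last assertion holds because $\omega^-$ is pulled back from $U$.
\end{proof}

\begin{prop}\label{p:P}
For every $f$ we have $P(\nabla^-)=P(D)-3Q\,\triangle(h^{-1})\,\vol$.
\end{prop}

\begin{proof}
Write $\nabla^-=\nabla_0+\beta$, where $\nabla_0=D\oplus d$ is the block-diagonal
part and has curvature $\Omega_0$. The Chern--Simons formula \cite{CS} reads
\[
P(\nabla^-)-P(\nabla_0)=-\tfrac12\,d\tr\big(2\beta\wedge\Omega_0
+\beta\wedge d^{\nabla_0}\beta+\tfrac23\,\beta\wedge\beta\wedge\beta\big).
\]
The first and the third products are block off-diagonal, hence traceless.
Writing $\langle\xi\wedge\zeta\rangle=\sum_i\xi^i\wedge\zeta^i$ for $\HH$-valued
forms, we are left with
\[
P(\nabla^-)-P(D)=d\sum_r\langle B_r\wedge DB_r\rangle .
\]
Now $R_{q_r}$ commutes with $D$ and multiplies scalar products by $|q_r|^2$.
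Also $\langle\theta\wedge\theta\rangle=0$, so the derivative of the factor
$h^{-1}$ drops out. By Lemma~\ref{l:conn},
\[
\sum_r\langle B_r\wedge DB_r\rangle=Qh^{-2}\langle\theta\wedge D\theta\rangle
=Qh^{-2}\sum_i\theta^i\wedge i_{E_i}{*dh}=3Qh^{-2}{*dh}=-3Q\,{*d(h^{-1})}.
\]
Applying $d$ finishes the proof.
\end{proof}

Combining this with \eqref{H} and \eqref{PA} gives a single scalar equation.

\begin{cor}\label{c:eq}
The background $(\bar g,J,\nabla^-,A_\lambda)$ solves the Strominger system
\eqref{sup}, \eqref{ac} with dilaton $f$ if and only if
\begin{equation}\label{eq}
\triangle h+2Q(1+\alpha'\mu)+\frac{\alpha'}4\Big({*P(D)}-3Q\,\triangle(h^{-1})\Big)=0 .
\end{equation}
\end{cor}

\subsection{The equations of motion}

In view of (II), only the first equation in \eqref{mot} needs attention. The
subscripts $\sd$ and $\asd$ denote the self-dual and anti-self-dual parts of a
horizontal 2-form.

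\begin{lemma}\label{l:mot}
Let $A$ be an instanton with horizontal curvature, and suppose \eqref{ac} holds.
Then
\[
\mathcal E(X,Y)=\frac{\alpha'}2\langle i_X\Omega_{\sd},i_Y\Omega\rangle,\qquad
R^-(\cdot,\cdot,Z,U)_{\sd}=-\tfrac12\,dH(Z,U,\cdot,\cdot)_{\sd}.
\]
Consequently, by \eqref{ac}, $\mathcal E$ is $\alpha'^2$ times a fixed cubic
polynomial in $\Omega$ and $F^A$.
\end{lemma}

\begin{proof}
Put $g_H=h|dx|^2$. For a horizontal 4-form $\sigma=\rho\,\theta^{1234}$ write
$[\sigma]=\rho$. Then \eqref{ric} says that $\mathcal E_0=\frac12[dH]\,g_H$.

Let $\Phi$ be a horizontal 2-form. As skew endomorphisms, $\Phi_{\sd}$ and
$\Phi_{\asd}$ commute, and their squares are $-\frac12|\Phi_{\sd}|^2$ and
$-\frac12|\Phi_{\asd}|^2$. Moreover
$[\Phi\wedge\Phi]=|\Phi_{\sd}|^2-|\Phi_{\asd}|^2$. Therefore
\[
\langle i_X\Phi,i_Y\Phi\rangle=-\tfrac12[\Phi\wedge\Phi]\,g_H(X,Y)
+2\langle i_X\Phi_{\sd},i_Y\Phi\rangle .
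\]
Apply this to the entries of $\Omega$ and of $F^A$, noting that $F^A_{\sd}=0$. The
multiples of $g_H$ in $\mathcal E$ cancel by \eqref{ac}, and the first formula
follows.

By \eqref{pair}, the horizontal 2-form
$R^-(\cdot,\cdot,Z,U)+\frac12dH(Z,U,\cdot,\cdot)$ equals $R^+(Z,U,\cdot,\cdot)$,
which lies in $\mathfrak{su}(3)$. It is thus anti-self-dual, and this is the
second formula.
\end{proof}

\subsection{Negative $\alpha'$ and the conformally compact solution. Proof of
Theorem~\ref{t:1}}

Let $f=f(x^1)$. Then $p=f'$ is real and
$\gamma=f'(\mathbf i\,dx^2+\mathbf j\,dx^3+\mathbf k\,dx^4)$, so that
\[
d\gamma+\gamma\wedge\gamma=\mathbf i\,(f''dx^{12}+2f'^2dx^{34})
+\mathbf j\,(f''dx^{13}+2f'^2dx^{42})+\mathbf k\,(f''dx^{14}+2f'^2dx^{23}).
\]
Each of the three components has square $4f'^2f''\vol$. Hence
$P(D)=24f'^2f''\vol=8(f'^3)'\vol$.

By hypothesis $1+\alpha'\mu=0$, and in particular $\lambda\ne0$. Put
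$h=\alpha^2u$ and note that $3Q=4a^2\alpha^2$. The left side of \eqref{eq} is then
the derivative of
\[
h'-2\alpha^2f'^3+\tfrac34\alpha^2Q\,(h^{-1})'
=\frac{\alpha^2u'}{4u^3}\big(4u^3-4a^2u-u'^2\big),
\]
which vanishes for $u=\mathcal P$. This choice of $u$ is the one made in
\cite{FIUVas}.

The cubic $4u(u^2-a^2)$ has three distinct real roots. So $\mathcal P$ has a
least real period $2\tau>0$, it is real and at least $a$ on $(0,2\tau)$, and
$\mathcal P(z)=z^{-2}+O(z^2)$ at the origin \cite[Chapter XX]{WW}. By
Corollary~\ref{c:eq} and Lemma~\ref{l:mot}, all the required equations hold
away from the poles.

To construct the lattice, let $u_r=q_r/|q_r|$. These are orthogonal imaginary
units, so $1,u_5,u_6,u_5u_6$ is an orthonormal basis of $\HH$. Its integer span
$\Lambda$ satisfies $\Lambda u_r=\Lambda$, and hence
$G_r(\Lambda,\Lambda)\subset|q_r|\Z$. It follows that
\[
\Gamma=\{(x,y):\ x\in2\tau\Lambda,\ \ y^r\in2\tau^2|q_r|\Z\}
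\]
is a cocompact discrete subgroup of $H_5$. Since $\re\Lambda=\Z$, it preserves
$f$. It therefore preserves the coframe and the whole background.

With the poles removed, $\Gamma\backslash H_5$ is a $\mathbb T^2$-bundle over
$(0,2\tau)\times\mathbb T^3$, and the base metric is $\varrho^{-2}|dx|^2$ with
$\varrho=(\alpha^2\mathcal P)^{-1/2}$. The function $\varrho$ is smooth on
$[0,2\tau]$ and has simple zeros at the endpoints, where $\varrho'^2=\alpha^{-2}$.
Thus the base is conformally compact and asymptotically hyperbolic, with flat
3-tori at infinity. In particular it is complete, and so is its universal cover
$U=\{0<x^1<2\tau\}$. By Section~\ref{ss:group}, $U\times\R^2$ is complete, and
so is the total space, which it covers. \qed

\subsection{Positive $\alpha'$ and the complete solution. Proof of
Theorem~\ref{t:2}}

After a left translation we may assume $b=0$, so that $h=c/|x|^2$ on
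$U=\HH\setminus\{0\}$. Then $\bar p=-x^{-1}$. With $w=x/|x|$,
\[
\gamma=-\im(dx\,x^{-1})=-dw\,w^{-1}.
\]
Thus $w,w\mathbf i,w\mathbf j,w\mathbf k$ is a $D$-parallel frame, $D$ is flat,
and $P(D)=0$. Since $\triangle h=0$ and $\triangle(h^{-1})=8/c$, equation
\eqref{eq} becomes
\[
2Q(1+\alpha'\mu)=6\alpha'Q/c,
\]
which is \eqref{fund}. The connection $A_{0,d}$ of \cite{FIUVas} is $D\oplus d$.
Being flat, it can take the place of $A_\lambda$ when $\lambda=0$. In every case
Lemma~\ref{l:mot} gives the equations of motion.

The base metric is $c\big((d\ln|x|)^2+g_{S^3}\big)$, the cylinder familiar from
\cite{CHS}. It is complete, and hence so is $\bar g$. The total space
$U\times\R^2\cong S^3\times\R^3$ is non-compact and simply connected. \qed

\begin{rmrk}\label{r:flat}
We have just seen that $A_{0,d}$ is flat. No other gauge field can do better
for the dilaton $e^{2f}=3\alpha'/|x-b|^2$. Indeed, in this case
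$dH=\frac{\alpha'}4P(\nabla^-)$, so \eqref{ac} forces $P(A)=0$. A $J$-invariant
2-form $\sigma$ orthogonal to $F$ satisfies
$\sigma\wedge\sigma\wedge F=-|\sigma|^2F^3/6$. For a metric instanton this gives
$P(A)\wedge F=-|F^A|^2F^3/6$, and therefore $F^A=0$.
\end{rmrk}

\section{The Lie algebra $\mathfrak h_3$}

The solutions on $\mathfrak h_3$, obtained in \cite{FIUVas} by contraction,
correspond to $q_5=0$, $q_6=-2t\,\mathbf i$ and $\kappa^2=1$. The condition
$q_5\neq0$ was used only in the definition of $\Gamma$, where one now takes
$u_5=\mathbf j$ and $y^5\in\Z$. With this change the proofs of
Theorems~\ref{t:1} and~\ref{t:2} apply to $\mathfrak h_3$ as they stand.

\begin{thebibliography}{99}

\bibitem{At} M.F. Atiyah, Geometry of Yang--Mills fields, Lezioni Fermiane,
Scuola Normale Superiore, Pisa, 1979.

\bibitem{BBCG} K. Becker, C. Bertinato, Y.-C. Chung, G. Guo, \emph{Supersymmetry
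breaking, heterotic strings and fluxes}, Nuclear Phys. \textbf{B 823} (2009),
428--447.

\bibitem{BSethi} K. Becker, S. Sethi, \emph{Torsional heterotic geometries},
Nuclear Phys. \textbf{B 820} (2009), 1--31.

\bibitem{Berg} E.A. Bergshoeff, M. de Roo, \emph{The quartic effective action of
the heterotic string and supersymmetry}, Nuclear Phys. \textbf{B 328} (1989),
439--468.

\bibitem{CHS} C.G. Callan, J.A. Harvey, A. Strominger, \emph{Worldsheet approach
to heterotic instantons and solitons}, Nuclear Phys. \textbf{B 359} (1991),
611--634.

\bibitem{CZ} O. Chand\'ia, J. Zanelli, \emph{Topological invariants, instantons
and chiral anomaly on spaces with torsion}, Phys. Rev. \textbf{D 55} (1997),
7580--7585.

\bibitem{CS} S.-S. Chern, J. Simons, \emph{Characteristic forms and geometric
invariants}, Ann. of Math. \textbf{99} (1974), 48--69.

\bibitem{FIUVas} M. Fern\'andez, S. Ivanov, L. Ugarte, D. Vassilev,
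\emph{Non-Kaehler heterotic string solutions with non-zero fluxes and
non-constant dilaton}, arXiv:1402.6107. Statements are quoted from the arXiv
text.

\bibitem{FIUVas2} M. Fern\'andez, S. Ivanov, L. Ugarte, D. Vassilev, \emph{The
quaternionic Heisenberg group and heterotic string solutions with non-constant
dilaton in dimensions 7 and 5}, arXiv:1410.4130.

\bibitem{FIUV} M. Fern\'andez, S. Ivanov, L. Ugarte, R. Villacampa,
\emph{Non-K\"ahler heterotic string compactifications with non-zero fluxes and
constant dilaton}, Commun. Math. Phys. \textbf{288} (2009), 677--697.

\bibitem{FY} J.-X. Fu, S.-T. Yau, \emph{The theory of superstring with flux on
non-K\"ahler manifolds and the complex Monge-Amp\`ere equation}, J. Diff. Geom.
\textbf{78} (2008), 369--428.

\bibitem{GMW} J.P. Gauntlett, D. Martelli, D. Waldram, \emph{Superstrings with
intrinsic torsion}, Phys. Rev. \textbf{D 69} (2004), 086002.

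\bibitem{GPap} J. Gillard, G. Papadopoulos, D. Tsimpis, \emph{Anomaly, fluxes and
$(2,0)$ heterotic-string compactifications}, JHEP \textbf{0306} (2003), 035.

\bibitem{GP} E. Goldstein, S. Prokushkin, \emph{Geometric model for complex
non-K\"ahler manifolds with $SU(3)$ structure}, Commun. Math. Phys. \textbf{251}
(2004), 65--78.

\bibitem{Hull} C.M. Hull, \emph{Anomalies, ambiguities and superstrings}, Phys.
Lett. \textbf{B 167} (1986), 51--55.

\bibitem{Iv} S. Ivanov, \emph{Heterotic supersymmetry, anomaly cancellation and
equations of motion}, Phys. Lett. \textbf{B 685} (2010), 190--196.

\bibitem{IP} S. Ivanov, G. Papadopoulos, \emph{Vanishing theorems and string
backgrounds}, Class. Quantum Grav. \textbf{18} (2001), 1089--1110.

\bibitem{MS} D. Martelli, J. Sparks, \emph{Non-K\"ahler heterotic rotations},
Adv. Theor. Math. Phys. \textbf{15} (2011), 131--174.

\bibitem{MMS} I.V. Melnikov, R. Minasian, S. Sethi, \emph{Heterotic fluxes and
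supersymmetry}, arXiv:1403.4298.

\bibitem{NY} H.T. Nieh, M.L. Yan, \emph{An identity in Riemann--Cartan geometry},
J. Math. Phys. \textbf{23} (1982), 373--374.

\bibitem{Str} A. Strominger, \emph{Superstrings with torsion}, Nuclear Phys.
\textbf{B 274} (1986), 253--284.

\bibitem{WW} E.T. Whittaker, G.N. Watson, A course of modern analysis, 4th ed.,
Cambridge University Press, 1927.

\end{thebibliography}
\end{document}
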